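\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Killing $2$-forms in dimension $5$, and of rank $4$ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A $2$-form $\ph$ on an $n$-dimensional Riemannian manifold $(M,g)$ is a {\it Killing form}, or Killing--Yano form, when
\begin{equation}\label{killing}\nabla_X\ph=X\lrcorner T\end{equation}
for some $3$-form $T$, necessarily equal to $\frac13d\ph$, cf. \cite{S}. For $n=4$ these forms were described by P.~Gauduchon and A.~Moroianu \cite{GM}. On a dense open set, a non-parallel Killing $2$-form is decomposable, or comes from an ambik\"ahler structure of Calabi type, or comes from a hyperbolic ambitoric structure. The compact manifolds of the third kind were later determined by K.~Dixon \cite{D}.

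\smallskip

The method of \cite{GM} uses self-duality and the fact that $*\ph$ is a closed conformal Killing $2$-form. Closed conformal Killing $2$-forms are locally classified in all dimensions \cite{HOY}, but they are dual to Killing forms of degree $n-2$. For Killing forms of degree $2$, only special situations seem to have been treated, even when $n=5$. These include nearly cosymplectic structures, which in dimension $5$ lead to Sasaki--Einstein metrics \cite{CD}, \cite{DDY}; invariant forms on Lie groups and flag manifolds \cite{BDS}, \cite{DH}; and $5$-dimensional metrics, possibly with torsion, having a Killing vector field in the kernel of the form \cite{HY}.

\smallskip

Here the hypothesis $n=4$ of \cite{GM} is replaced by the hypothesis that $\ph$ has {\it rank at most $4$}, which is automatic for $n\le5$. Nothing is assumed about the dimension, the eigenvalues, the curvature or the symmetries. Write $B\times_fN$ for the warped product with metric $g_B+f^2g_N$. Any Killing $2$-form $\ph_N$ on $N$ gives the Killing $2$-form $f^3\ph_N$ on $B\times_fN$ \cite{KKK}. Our main result, Theorem \ref{thm-local}, is the following local classification. On a dense open set, a Killing $2$-form of rank at most $4$ is either the sum of two decomposable forms on a doubly warped product, or is obtained by warping from one of the following:
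\begin{itemize}
\item a surface, or a $4$-manifold, where \cite{GM} applies;
\item a $5$-manifold of constant curvature, or a Sasaki--Einstein $5$-manifold;
\item the twistor space of an anti-self-dual Einstein $4$-manifold of positive scalar curvature, with fibres of a specific size;
\item a member of one of two explicit one-parameter families of homogeneous spaces, of dimensions $5$ and $6$;
\item a manifold $\Sigma\times\R^{k,2}$, $k\geq1$, determined by a conformal metric on a Riemann surface $\Sigma$ and a holomorphic map from $\Sigma$ to the space of oriented negative planes of $\R^{k,2}$.
\end{itemize}
The last family appears to be new. It occurs only when one eigenvalue of $\ph$ is twice the other, and it provides examples in every dimension $n\ge5$ which involve an arbitrary function of two variables. We do not claim novelty for the compact homogeneous examples as such.

\smallskip

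In dimension $5$ we also obtain global results. Theorem \ref{thm-five} shows that, if $(\ker\ph)^\perp$ fails to be integrable somewhere, then a single model describes $M$ near {\it every} point. Theorem \ref{thm-closed} shows that {\it a closed simply connected $5$-manifold carries a non-zero Killing $2$-form, for some metric, if and only if it carries a Sasaki--Einstein metric}. In particular such a manifold is spin. If its second homology has torsion, the given metric is itself Sasaki--Einstein up to scale.

\smallskip

The starting point, in Section \ref{scurv}, is the classical integrability condition of \eqref{killing}, cf. \cite{TK}. As in \cite{HOY} and \cite{MT}, we exploit it in a coframe which diagonalizes $\ph$; this is set up in Section \ref{sstructure}. Sections \ref{ssplit} and \ref{sconstant} contain the local classification, Sections \ref{sfive} and \ref{sclosed} the global results, and Section \ref{sexample} some compact examples. Forms of rank at least $6$, among which are the fundamental forms of all nearly K\"ahler manifolds of dimension at least $6$, are not classified here.

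\section{Killing $2$-forms and curvature}\label{scurv}

Throughout, $M$ is connected and $\ph$ is a Killing $2$-form which is not identically zero. A statement holds {\it near a generic point} if it holds near each point of some dense open subset. Define skew-symmetric endomorphisms by $g(FY,Z)=\ph(Y,Z)$ and $g(T_XY,Z)=T(X,Y,Z)$, so that $\nabla_XF=T_X$. We put $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R_{X,Y}Z,W)$.

\begin{lemma}\label{lemma-inv}
{\rm (i)} At each point, $R$ and $\nabla T$ are invariant under the group $\exp(tF)$. With $G(X,Y,Z,W)=R(X,Y,FZ,W)+R(X,Y,Z,FW)$, we have
\begin{equation}\label{nablaT}
2(\nabla_XT)(Y,Z,W)=G(X,Y,Z,W)+G(X,Z,W,Y)+G(X,W,Y,Z).
\end{equation}

{\rm (ii)} Let $\gamma$ be a geodesic with $F\gamma'(0)=0$. Then $F\gamma'=0$ for all times, and $FZ$ is a Jacobi field for every parallel field $Z$ along $\gamma$.
\end{lemma}
\begin{proof}
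The Ricci identity reads $(\nabla_XT)(Y,Z,W)-(\nabla_YT)(X,Z,W)=G(X,Y,Z,W)$. Hence
$$G(X,Y,Z,W)+G(Z,W,X,Y)=dT(X,Y,Z,W)=0,$$
which is the infinitesimal invariance of $R$. Summing the Ricci identity cyclically over $Y,Z,W$ and using $dT=0$ gives \eqref{nablaT}, and therefore the invariance of $\nabla T$.

For (ii), note that $(F\gamma')'=T_{\gamma'}\gamma'=0$. If $J$ is the Jacobi operator of $\gamma'$, then \eqref{nablaT} gives $2F''=-JF-FJ$. By (i), $J$ commutes with $F$.
\end{proof}

By \eqref{killing} and \eqref{nablaT}, the pair $(\ph,T)$ satisfies a linear differential equation along any curve. So $\ph$ and $T$ have no common zero, and $\ph\neq0$ on a dense set.

\begin{lemma}\label{lemma-conf}
If $f>0$ and $F(\grad f)=0$, then $f^3\ph$ is Killing for $f^2g$.
\end{lemma}
\begin{proof}
With $\eta=d\log f$, the new connection is $\tilde\nabla_XY=\nabla_XY+\eta(X)Y+\eta(Y)X-g(X,Y)\eta^\sharp$. Thus $(\tilde\nabla_X\ph)(X,Y)=-3\eta(X)\ph(X,Y)$, that is, $X\lrcorner\tilde\nabla_X(f^3\ph)=0$.
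\end{proof}

Since $g_B+f^2g_N=f^2(f^{-2}g_B+g_N)$, it follows that $f^3\ph_N$ is Killing on $B\times_fN$ if and only if $\ph_N$ is Killing on $N$.

On an open set where $\ph$ has constant rank, put $V=\ker F$ and $H=V^\perp$. Differentiating $\ph(X,Y)=0$ for sections $X,Y$ of $V$ gives
\begin{equation}\label{TVV}T(X,Y,\cdot)=0,\qquad X,Y\in V.\end{equation}
Differentiating $FY=0$ then shows that $V$ is totally geodesic.

\begin{prop}\label{prop-two}
Suppose that $\ph$ has rank $2$, and let $\lambda=|\ph|$. Then $\lambda^{-3}\ph$ is parallel for $\lambda^{-2}g$. Locally $M=B\times_\lambda\Sigma$ and $\ph=\lambda^3\omega_\Sigma$, where $\Sigma$ is a surface with area form $\omega_\Sigma$.
\end{prop}
\begin{proof}
By \eqref{TVV}, $T=\eta\wedge\ph$ for a $1$-form $\eta$ vanishing on $H$. Taking the inner product of \eqref{killing} with $\ph$ gives $\eta=d\log\lambda$. By Lemma \ref{lemma-conf}, $\lambda^{-3}\ph$ is Killing for $\lambda^{-2}g$. It has norm $1$, so by the same formula it is parallel. The metric $\lambda^{-2}g$ is thus a local product, and $\lambda$ is constant along $H$.
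\end{proof}

We shall also use the following standard fact. Let $\eta$ be a fibrewise surjective $1$-form with values in a Euclidean vector bundle, which is closed for some metric connection. Then $\ker\eta$ is integrable, and $|\eta|^2$ descends to a metric on the local leaf space.

\section{The structure equations}\label{sstructure}

In Sections \ref{sstructure}--\ref{sconstant}, $\ph$ has rank $4$. We omit the sign $\wedge$ between differential forms. A dot denotes the complex bilinear extension of the inner product of $V$, and $\theta:TM\to V$ is the orthogonal projection. Near a generic point there are complex $1$-forms $u,v$ and nowhere vanishing real functions $\lambda,\mu$ such that
\begin{equation}\label{normal}
g=|\theta|^2+|u|^2+|v|^2,\qquad \ph=\tfrac i2(\lambda\,u\bar u+\mu\,v\bar v).
\end{equation}
We may assume that $|\lambda|=|\mu|$ holds either everywhere or nowhere. In an orthonormal frame of $V$, the Levi-Civita connection is
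\begin{equation}\label{connection}\begin{split}
\nabla\theta^j&=\textstyle\sum_k\chi_{jk}\otimes\theta^k-\re(\bar a_j\otimes u+\bar b_j\otimes v),\\
\nabla u&=i\chi_1\otimes u+\textstyle\sum_ja_j\otimes\theta^j+p\otimes v+q\otimes\bar v,\\
\nabla v&=i\chi_2\otimes v+\textstyle\sum_jb_j\otimes\theta^j-\bar p\otimes u-q\otimes\bar u.
\end{split}\end{equation}
Here the $\chi$'s are real $1$-forms, $p,q$ are complex $1$-forms, and $a,b$ are $1$-forms with values in $V\otimes\C$. Let $D$ be the exterior covariant derivative defined by the $\chi$'s alone. Thus $Du=du-i\chi_1u$, $Dp=dp-i(\chi_1-\chi_2)p$, and so on. The absence of torsion reads
\begin{equation}\label{torsion}
D\theta=-\re(\bar a\,u+\bar b\,v),\qquad Du=a\cdot\theta+pv+q\bar v,\qquad Dv=b\cdot\theta-\bar pu-q\bar u.
\end{equation}
From \eqref{connection} we get
\begin{align*}\nabla\ph={}&\tfrac i2(d\lambda\otimes u\bar u+d\mu\otimes v\bar v)+\re\Big(i\sum_j(\lambda a_j\otimes\theta^j\bar u+\mu b_j\otimes\theta^j\bar v)\Big)\\
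&+\re\big(i(\lambda-\mu)\,p\otimes v\bar u+i(\lambda+\mu)\,q\otimes\bar v\bar u\big).\end{align*}
By \eqref{TVV}, and by comparing the coefficients of $u\bar u$ and $v\bar v$ in \eqref{killing}, we can write
\begin{equation}\label{T}\begin{split}
&T=\tfrac i2(d\lambda\,u\bar u+d\mu\,v\bar v)+\re\big(i(P\cdot\theta)\,v\bar u+i(Q\cdot\theta)\,\bar v\bar u\big),\\
&d\lambda=l\cdot\theta+\bar\alpha v+\alpha\bar v,\qquad d\mu=m\cdot\theta+\bar\beta u+\beta\bar u,
\end{split}\end{equation}
with $l,m\in V$, $P,Q\in V\otimes\C$ and $\alpha,\beta\in\C$. The remaining components of \eqref{killing} are
\begin{equation}\label{abpq}\begin{aligned}
\lambda a&=-lu-Pv-Q\bar v,&\qquad(\lambda-\mu)p&=P\cdot\theta-\bar\alpha u-\beta\bar v,\\
\mu b&=-mv-\bar Pu+Q\bar u,&(\lambda+\mu)q&=Q\cdot\theta-\alpha u+\beta v.
\end{aligned}\end{equation}
In particular $P=0$ if $\lambda=\mu$, $Q=0$ if $\lambda=-\mu$, and
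\begin{equation}\label{Dtheta}
D\theta=\re\Big(\big(\tfrac1\lambda-\tfrac1\mu\big)P\,v\bar u+\big(\tfrac1\lambda+\tfrac1\mu\big)Q\,\bar v\bar u\Big).
\end{equation}
So $H$ is integrable if and only if $P=Q=0$. We put
$$\delta=l/\lambda-m/\mu,\qquad V'=\{Y\in V\mid P\cdot Y=Q\cdot Y=0\}.$$
By \eqref{Dtheta}, $H+[H,H]$ is the orthogonal complement of $V'$.

The coframe can be changed in two useful ways. Exchanging $u$ and $v$ exchanges $(\lambda,\alpha)$ with $(\mu,\beta)$ and replaces $(P,Q)$ by $(\bar P,-Q)$. Replacing $v$ by $\bar v$ changes the sign of $\mu$ and exchanges $P$ and $Q$.

Let $\mathcal A$ be the matrix of \eqref{connection} in the coframe $(\theta^j,u,\bar u,v,\bar v)$, and let $\Omega=d\mathcal A-\mathcal A\mathcal A$. We denote by $\Omega_a,\Omega_b,\Omega_p,\Omega_q,i\Omega_1,i\Omega_2$ the entries of $\Omega$ in the positions of $a,b,p,q,i\chi_1,i\chi_2$. Then
\begin{equation}\label{Omega}
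\Omega_a=Da-pb-q\bar b,\qquad\Omega_b=Db+\bar pa+q\bar a,\qquad\Omega_p=Dp+\tfrac12a\cdot\bar b.
\end{equation}
The group $\exp(tF)$ multiplies $\theta,u,v$ by $1,e^{i\lambda t},e^{i\mu t}$, and we say that these forms have {\it weights} $0,\lambda,\mu$. Weights add in products and change sign under conjugation. By Lemma \ref{lemma-inv},
\begin{equation}\label{weights}
\Omega_a,\ \Omega_b,\ \Omega_p\ \text{ only contain monomials of weight }\ \lambda,\ \mu,\ \lambda-\mu\ \text{ respectively}.
\end{equation}

\begin{lemma}\label{lemma-wedge}
We have $P\wedge Q=\bar P\wedge Q=\delta\wedge P=\delta\wedge Q=0$ in $\Lambda^2V\otimes\C$.
\end{lemma}
\begin{proof}
If $|\lambda|=|\mu|$ identically, then $\delta=0$ and one of $P,Q$ vanishes. Assume $|\lambda|\ne|\mu|$. For a section $X$ of $V$ and $h\in H$, let $C_Xh$ be the $H$-component of $\nabla_hX$. Differentiating $FX=0$ gives $FC_Xh=T_Xh$. Differentiating \eqref{TVV} then gives
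$$(\nabla_hT)(X,Y,h')=-g(F[C_X,C_Y]h,h'),\qquad h,h'\in H.$$
Since $\exp(tF)$ fixes $X$, $Y$ and $\nabla T$, the commutator $[C_X,C_Y]$ commutes with $F$. Hence $u\circ[C_X,C_Y]$ is a multiple of $u$, and likewise for $v$. Now $u\circ C_X=-a\cdot X$ and $v\circ C_X=-b\cdot X$. By \eqref{abpq}, the coefficients of $\bar u,v,\bar v$ in $u\circ[C_X,C_Y]$ are the values on $(X,Y)$ of
$$-\tfrac2{\lambda\mu}P\wedge Q,\qquad\tfrac1\lambda\,\delta\wedge P,\qquad\tfrac1\lambda\,\delta\wedge Q.$$
The coefficient of $\bar v$ in $v\circ[C_X,C_Y]$ is the value of $\frac2{\lambda\mu}\bar P\wedge Q$.
\end{proof}

\section{Warped products and constant curvature}\label{ssplit}

\begin{lemma}\label{lemma-split}
Assume either that $P=Q=\delta=0$, or that $(P,Q)$ has no zero, $V'$ has constant rank and $|\lambda/\mu|\notin\{2,\frac12\}$. Then locally $M=B\times_fN$ and $\ph=f^3\ph_N$, with $TB=V'$.
\end{lemma}
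\begin{proof}
In both cases $\delta$ is orthogonal to $V'$; in the second this is Lemma \ref{lemma-wedge}. So a section $Y$ of $V'$ satisfies $Y\lrcorner T=c(Y)\ph$, with $c(Y)=Y(\log|\lambda|)$, and $C_Y=c(Y)\,{\rm Id}$. For any $X$, the vector $Z=\nabla_XY-c(Y)X$ therefore lies in $V$, and differentiation gives
\begin{equation}\label{YT}Y\lrcorner\nabla_XT=X(c(Y))\,\ph-Z\lrcorner T.\end{equation}
Take for $X$ a complex eigenvector of $F$, with eigenvalue $i\nu$, $\nu\in\{0,\pm\lambda,\pm\mu\}$. The left hand side has weight $-\nu$ by Lemma \ref{lemma-inv}. On the right, the terms containing $P,\bar P,Q,\bar Q$ have weights $\pm\lambda\pm\mu$. Under our assumptions, those which occur have weights different from $-\nu$, and so they vanish. Hence $Z\in V'$ for all $X$. The right hand side of \eqref{YT} now has weight $0$, so that
\begin{equation}\label{Xc}X(c(Y))=c(Z),\qquad X\in H.\end{equation}

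We have shown that $\nabla_XY\equiv c(Y)X$ modulo $V'$. Thus $V'$ is totally geodesic and $V'^\perp$ is integrable. Write $M=B\times N$ accordingly, and let $Y,Y'$ be lifted from $B$ and $X$ from $N$. Then $g(\nabla_XY,Y')=g(\nabla_YX,Y')=0$. So $Z=0$ for $X\in V'^\perp$, and $g|_{V'}$ is lifted from $B$. By \eqref{Xc}, $c(Y)$ is constant along $H$, hence along $H+[H,H]=TN$. Therefore $c(Y)=Y(\log f)$, where $f$ is the restriction of $|\lambda|$ to one slice $B\times\{x\}$. Finally $\mathcal L_Yg=2c(Y)g$ on $TN$, and $\mathcal L_Y\ph=3Y\lrcorner T=3c(Y)\ph$. Thus $f^{-2}g|_{TN}$ and $f^{-3}\ph$ are lifted from $N$.
\end{proof}

\begin{prop}\label{prop-int}
Assume that $P=Q=0$. If $\delta=0$, then locally $M=B\times_fN$ and $\ph=f^3\ph_N$, with $\dim N=4$. If $\delta$ has no zero, then near a generic point $M=B\times\Sigma_1\times\Sigma_2$ and
\begin{equation}\label{double}
g=g_B+f_1^2g_{\Sigma_1}+f_2^2g_{\Sigma_2},\qquad\ph=f_1^3\omega_{\Sigma_1}+f_2^3\omega_{\Sigma_2},
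\end{equation}
where $\Sigma_1,\Sigma_2$ are oriented surfaces and $f_1,f_2$ are positive functions on $B$.
\end{prop}
\begin{proof}
The first assertion is contained in Lemma \ref{lemma-split}. If $\delta\neq0$, we may assume $|\lambda|\neq|\mu|$. We have
$$\Omega_a=-D(l/\lambda)\,u-(l/\lambda)\,(a\cdot\theta)-\delta\,(pv+q\bar v).$$
The coefficient of $v\bar v$ is $-2\lambda\beta\delta/(\lambda^2-\mu^2)$, so $\beta=0$ by \eqref{weights}. By symmetry $\alpha=0$, whence $p=q=0$. Now \eqref{torsion} reads $D\theta=D(u/\lambda)=D(v/\mu)=0$. These three forms define submersions onto $B,\Sigma_1,\Sigma_2$, and $\lambda,\mu$ are functions on $B$ by \eqref{T}. Take $f_1=|\lambda|$ and $f_2=|\mu|$.
\end{proof}

\begin{prop}\label{prop-cc}
Assume that $(P,Q)$ and $d(\lambda/\mu)$ have no zero. Then near a generic point $M=B\times_fN$ and $\ph=f^3\ph_N$, where $N$ is a $5$-manifold of constant curvature.
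\end{prop}
\begin{proof}
We may assume that $P\ne0$ and that $|\lambda/\mu|\notin\{1,2,\frac12,3,\frac13\}$. By Lemma \ref{lemma-split} we may replace $M$ by $N$, so that $V'=0$. By Lemma \ref{lemma-wedge}, $Q$ and $\delta$ are multiples of $P$. Hence $V$ is spanned by $\re P$ and $\im P$.

Suppose first that $\dim V=2$. Then $P\wedge\bar P\neq0$, and Lemma \ref{lemma-wedge} gives $Q=\delta=0$. Put $c=l/\lambda=m/\mu$. On $H\times H$ we find
\begin{align*}
\Omega_a&=-Dc\,u-D(P/\lambda)\,v+\tfrac1\lambda P\,\bar pu+\tfrac1\mu\bar P\,pu+\big(\tfrac1\lambda+\tfrac1\mu\big)P\,q\bar u,\\
\Omega_b&=-Dc\,v-D(\bar P/\mu)\,u-\tfrac1\mu\bar P\,pv-\tfrac1\lambda P\,\bar pv-\big(\tfrac1\lambda+\tfrac1\mu\big)\bar P\,q\bar v.
\end{align*}
Let $c_{\bar u}$ be the coefficient of $\bar u$ in $Dc$. By \eqref{weights}, the coefficients of $\bar uu$ in $\Omega_a$ and of $\bar uv$ in $\Omega_b$ vanish. This gives respectively
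$$c_{\bar u}=\frac{(\lambda-2\mu)\,\alpha P}{\lambda\mu(\lambda-\mu)},\qquad c_{\bar u}=\frac{\alpha P}{\lambda(\lambda-\mu)}.$$
Thus $(\lambda-3\mu)\alpha=0$, so $\alpha=0$, and by symmetry $\beta=0$. Together with $\delta=0$, this contradicts $d(\lambda/\mu)\ne0$.

So $\dim V=1$, and we regard $\theta,P,Q,\delta$ as scalar. The eight weights $\pm\lambda,\pm\mu,\pm\lambda\pm\mu$ are distinct and non-zero. The curvature operator is symmetric and invariant, so there are real functions $k_1,k_2,k_\pm,h_1,h_2,h$ with
\begin{gather*}
\Omega_a=k_1\theta u,\qquad\Omega_b=k_2\theta v,\qquad2\Omega_p=-k_-u\bar v,\qquad2\Omega_q=-k_+uv,\\
2i\Omega_1=-h_1u\bar u-hv\bar v,\qquad2i\Omega_2=-hu\bar u-h_2v\bar v.
\end{gather*}
The first Bianchi identity gives $h=k_--k_+$. The curvature is constant if $k_1=k_2=k_\pm=h_1=h_2$. The second Bianchi identity $d\Omega=\mathcal A\Omega-\Omega\mathcal A$ contains the equations
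$$D\Omega_a=p\Omega_b+q\bar\Omega_b-i\Omega_1a-\Omega_pb-\Omega_q\bar b,\qquad
D\Omega_p=\tfrac12(\Omega_a\bar b-a\bar\Omega_b)-i(\Omega_1-\Omega_2)p.$$
By \eqref{torsion}, they become
\begin{align*}
2dk_1\,u\theta+2(k_1-k_2)\,\theta(pv+q\bar v)+a\big((h_1-k_1)u\bar u+hv\bar v\big)\qquad&\\
{}+(k_--k_1)\,bu\bar v+(k_+-k_1)\,\bar buv&=0,\\
dk_-\,u\bar v+(k_--k_2)\,a\theta\bar v+(k_--k_1)\,\bar bu\theta\hspace{3.6cm}&\\
{}+p\big((h_1-h-k_-)u\bar u+(h-h_2+k_-)v\bar v\big)&=0.
\end{align*}
Substitute \eqref{abpq}. Take the coefficients of $uv\bar v$, $\theta v\bar v$ and $u\bar uv$ in the first equation, and of $\theta u\bar u$ in the second. As $P\ne0$, we obtain
\begin{equation}\label{four}\begin{gathered}
h\delta=0,\qquad(k_1-k_2)\beta=0,\qquad\mu(h_1-k_1)=\lambda(k_+-k_1),\\
(\lambda-\mu)(k_--k_1)+\mu(h_1-h-k_-)=0.
\end{gathered}\end{equation}
Eliminating $h_1$ and $k_-$ gives the first of the relations
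\begin{equation}\label{two}
(\lambda-3\mu)h=2(\lambda-\mu)(k_1-k_+),\qquad(\mu-3\lambda)h=2(\mu-\lambda)(k_2-k_+).
\end{equation}
The second follows by exchanging $u$ and $v$, as does $(k_1-k_2)\alpha=0$. Adding the two relations, we get $(\lambda-\mu)(k_1-k_2)=-(\lambda+\mu)h$.

If $h\neq0$ at some point, then $k_1\ne k_2$ there. So $\alpha=\beta=\delta=0$ at this point, which contradicts $d(\lambda/\mu)\neq0$. Hence $h=0$, and \eqref{two} gives $k_1=k_2=k_\pm$. Finally $h_1=k_1$ by \eqref{four}, and $h_2=k_2$ by symmetry. Schur's lemma concludes the proof.
\end{proof}

\section{Proportional eigenvalues}\label{sconstant}

It remains to treat the case where $\lambda/\mu$ is constant and $(P,Q)\ne0$. By \eqref{T}, we then have $\alpha=\beta=0$, so $\lambda$ is constant along $H$. By Lemma \ref{lemma-conf}, a conformal change makes both eigenvalues constant. We work with the new metric, and undo the change in the proof of Theorem \ref{thm-local}.

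\begin{lemma}\label{lemma-PQ}
If $\lambda$ and $\mu$ are constant, then at each point $P=0$ or $Q=0$.
\end{lemma}
\begin{proof}
We may assume $|\lambda|\neq|\mu|$. By \eqref{abpq}--\eqref{Omega}, the coefficient of $\bar v\bar u$ in $\Omega_p$ is
$$\Big(\frac{\lambda+\mu}{2\lambda\mu(\lambda-\mu)}+\frac1{2\lambda\mu}\Big)P\cdot Q=\frac{P\cdot Q}{\mu(\lambda-\mu)}.$$
So $P\cdot Q=0$ by \eqref{weights}. If $P$ and $Q$ were both non-zero, Lemma \ref{lemma-wedge} would make them multiples of the same real vector, and $P\cdot Q$ would not vanish.
\end{proof}

After changing the coframe and scaling $\ph$, we may thus assume that
$$Q=0,\qquad P\ne0,\qquad\lambda=1,\qquad\mu=r\in[-1,1)\setminus\{0\}.$$
Put $w=P\cdot\theta$. Then $a=-Pv$, $b=-\bar Pu/r$ and $p=w/(1-r)$, while $q=0$ unless $r=-1$. The equations \eqref{torsion} become
\begin{equation}\label{main}
D\theta=\kappa_0\re(P\,v\bar u),\qquad Du=\kappa_1\,wv+q\bar v,\qquad Dv=\kappa_2\,\bar wu-q\bar u,
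\end{equation}
where
$$\kappa_0=\frac{r-1}r,\qquad\kappa_1=\frac{2-r}{1-r},\qquad\kappa_2=\frac{1-2r}{r(1-r)}.$$
Conversely, suppose that a coframe satisfies \eqref{main} for some $\chi$'s, some $P$, and some $q$ which vanishes unless $r=-1$. Then the above values of $a,b,p$ make \eqref{connection} torsion-free and satisfy \eqref{abpq}, so the form $\ph$ in \eqref{normal} is Killing.

\begin{lemma}\label{lemma-DP}
{\rm (i)} $DP=\rho\,v$ for some $\rho\in V\otimes\C$, and $\rho=0$ unless $r=\frac12$.

{\rm (ii)} If $r\neq\frac12$, then $M$ is locally a Riemannian product $B\times N$ with $TN=H+[H,H]$, and $\ph$ is lifted from $N$. After rescaling, $g_N=|w|^2+|u|^2+|v|^2$, and one of the following holds:
\begin{align}
&\dim N=5,\quad w\text{ is real},\quad\chi_1=\chi_2,\quad dw=\kappa_0\re(v\bar u);\label{dim5}\\
&\dim N=6,\quad Dw=dw-i(\chi_1-\chi_2)w=\kappa_0\,\bar vu.\label{dim6}
\end{align}
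\end{lemma}
\begin{proof}
In \eqref{Omega} the terms containing $q$ cancel, and we get
$$\Omega_a\equiv-DP\,v\pmod{\theta^ju},\qquad\Omega_b\equiv-\tfrac1rD\bar P\,u\pmod{\theta^jv}.$$
None of $\theta,u,\bar u,\bar v$ has weight $1-r$, so the first formula and \eqref{weights} give $DP=\rho v$. The monomial $\bar vu$ has weight $1-r$, so the second gives $\rho=0$ unless $1-r=r$.

Let $r\ne\frac12$. Then $V'$ is $D$-parallel and orthogonal to $a$ and $b$, so it is $\nabla$-parallel. We split it off, after which $V$ is spanned by $\re P$ and $\im P$. The norm of $P$ is constant. Multiplying $g$ and $\ph$ by the same constant, we arrange that $P\cdot\bar P=\dim V$. If $\dim V=1$, rotate $u$ so that $P$ is real. Then $DP=0$ gives $\chi_1=\chi_2$, and \eqref{dim5} follows.

If $\dim V=2$, it suffices to show that $P\cdot P=0$. From \eqref{main},
\begin{equation}\label{dvu}D(v\bar u)=\bar w\,(\kappa_2u\bar u+\kappa_1v\bar v).\end{equation}
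Hence $D^2\theta=i\kappa_0\im(P\bar w)(\kappa_2u\bar u+\kappa_1v\bar v)$, which is non-zero because $P\wedge\bar P\ne0$. If $P\cdot P\neq0$, we could rotate $u$ so that $P\cdot P>0$. Then $\chi_1=\chi_2$, the vectors $\re P$ and $\im P$ would be a $D$-parallel frame of $V$, and $D^2\theta$ would vanish.
\end{proof}

We now describe the homogeneous models. Let $r\in(-1,1)\setminus\{0,\frac12\}$. Let $G^5_r$ be the identity component of the orthogonal group of ${\rm diag}(-\kappa_2,\kappa_1,\kappa_0^{-1},\kappa_0^{-1})$. Let $G^6_r$ be the special unitary group of ${\rm diag}(-\kappa_2,\kappa_1,\kappa_0^{-1})$. These groups are:
$$\begin{array}{c|ccc}
&-1<r<0&0<r<\frac12&\frac12<r<1\\\hline
G_r^5&{\rm SO}(4)&{\rm SO}_0(3,1)&{\rm SO}_0(2,2)\\
G_r^6&{\rm SU}(3)&{\rm SU}(2,1)&{\rm SU}(2,1)
\end{array}$$
Their Maurer--Cartan forms $\Theta=-\gamma^{-1}d\gamma$ can be written respectively as
\begin{equation}\label{Theta}
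\begin{pmatrix}0&\kappa_1w&u\\\kappa_2w&0&v\\\kappa_0\kappa_2u^t&-\kappa_0\kappa_1v^t&\chi_1J_0\end{pmatrix},\qquad
\begin{pmatrix}i\eta_1&\kappa_1w&u\\\kappa_2\bar w&i\eta_2&v\\\kappa_0\kappa_2\bar u&-\kappa_0\kappa_1\bar v&i\eta_3\end{pmatrix}.
\end{equation}
In the first matrix, $u$ and $v$ stand for the rows $(\re u,\im u)$ and $(\re v,\im v)$, and $J_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. In the second, $\eta_1+\eta_2+\eta_3=0$ and $\chi_j=\eta_j-\eta_3$. The tensors $|w|^2+|u|^2+|v|^2$ and $\frac i2(u\bar u+r\,v\bar v)$ descend to
$$N^5_r=G^5_r/{\rm SO}(2),\qquad N^6_r=G^6_r/\mathbb T^2,$$
the quotients by the block diagonal tori.

\begin{prop}\label{prop-hom}
The above $2$-forms on $N_r^5$ and $N_r^6$ are Killing. If $r\notin\{-1,\frac12\}$, the factor $N$ of Lemma \ref{lemma-DP} is locally isomorphic to $N_r^5$ or $N^6_r$.
\end{prop}
\begin{proof}
Given a coframe, define $\Theta$ by \eqref{Theta} and put $\Xi=d\Theta-\Theta\Theta$. The equations \eqref{main}, in the form \eqref{dim5} or \eqref{dim6}, say exactly that $\Xi$ is block diagonal. This proves the first assertion.

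On $N$, consider the off-diagonal entries of $d\Xi=\Theta\Xi-\Xi\Theta$. In dimension $6$ they read
$$(\Xi_{11}-\Xi_{33})\,u=(\Xi_{22}-\Xi_{33})\,v=(\Xi_{11}-\Xi_{22})\,w=0.$$
The three differences are imaginary $2$-forms, so they are multiples of $u\bar u$, $v\bar v$ and $w\bar w$ respectively. Being linearly dependent, they vanish. As $\Xi$ is trace-free, $\Xi=0$. In dimension $5$, the only non-zero block of $\Xi$ is $\zeta J_0$, for a real $2$-form $\zeta$ with $\zeta u=\zeta v=0$. Again $\Xi=0$. So $\Theta$ is locally the pull-back of the Maurer--Cartan form by a map to the group. Its projection to $N_r^5$ or $N_r^6$ is the required isomorphism.
\end{proof}

Two further models correspond to $r=-1$.

On a Sasaki--Einstein $5$-manifold $N$, the cone metric $ds^2+s^2g_N$ locally has a parallel $(3,0)$-form $\Psi$. The restriction of $\partial_s\lrcorner\re\Psi$ to $\{s=1\}$ is a non-parallel Killing $2$-form \cite{S}. It is globally defined if $N$ is simply connected. We call it a {\it canonical} form of $N$.

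Let $Y$ be an oriented Einstein $4$-manifold with $W^+=0$ and scalar curvature $72$. Its twistor space $Z(Y)$ is the bundle of self-dual $2$-forms of norm $\sqrt2$. We give $Z(Y)$ the metric for which the Levi-Civita horizontal spaces are isometric to $TY$ and orthogonal to the fibres, the fibres being round of curvature $9$. The {\it tautological} $2$-form at a point $\sigma\in Z(Y)$ is the pull-back of $\sigma$.

\begin{prop}\label{prop-minus}
The tautological form of $Z(Y)$ is Killing. If $r=-1$, the factor $N$ of Lemma \ref{lemma-DP} is locally either a Sasaki--Einstein $5$-manifold with a canonical form, or a twistor space $Z(Y)$ with its tautological form.
\end{prop}
\begin{proof}
Here $\kappa_0=2$ and $\kappa_1=-\kappa_2=\frac32$. In dimension $5$, put $\omega=\re(v\bar u)$ and $\Phi=\ph+i\im(v\bar u)$. The form $\Phi$ is of type $(2,0)$ for the Hermitian structure $\omega$ on $H$. By \eqref{T}, \eqref{dim5} and \eqref{dvu},
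$$dw=2\omega,\qquad d\Phi=3i\,w\,\Phi.$$
On the cone, the forms $s\,ds\,w+s^2\omega$ and $\Psi=s^2(ds+isw)\Phi$ are therefore closed. They define an ${\rm SU}(3)$-structure, which is thus parallel. So $N$ is Sasaki--Einstein and $\ph$ is canonical, in agreement with \cite{CD}.

In dimension $6$, the last two equations of \eqref{main} show that $|u|^2+|v|^2$ descends to a metric on the leaf space $Y$ of $V$. They also show that the pull-back of its Levi-Civita connection has entries $\chi_1,\chi_2,q$ and $p^Y=\frac32w$. Orient $Y$ so that $\ph=\frac i2(u\bar u-v\bar v)$ is self-dual, and regard $\ph$ as a map from $N$ to the twistor space of $Y$. Its covariant derivative is $\re(3iw\otimes v\bar u)$. So this map is a local diffeomorphism which sends $H$ to the horizontal distribution. It pulls back the unit round metric of the fibres to $9|w|^2$.

Equation \eqref{dim6} is equivalent to $Dp^Y=-3u\bar v$. This says that the curvature operator of $Y$ multiplies $u\bar v$ by $6$. The real and imaginary parts of $u\bar v$ span the orthogonal complement of $\ph$ in $\Lambda^+Y$, and $\ph$ ranges over an open subset of each twistor fibre. So the curvature operator equals $6\,{\rm Id}$ on $\Lambda^+Y$. Equivalently, $Y$ is Einstein, with $W^+=0$ and scalar curvature $72$.

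Conversely, on such a $Z(Y)$, choose $u,v$ adapted to the tautological form and set $w=\frac23p^Y$. The same computation gives \eqref{main} and \eqref{dim6}.
\end{proof}

The last model corresponds to $r=\frac12$. Let $\R^{k,2}$, $k\geq1$, carry a form $\langle\cdot,\cdot\rangle$ with $k$ positive and two negative directions, and let
$$\mathcal D_k=\{[\zeta]\in\mathbb P(\C^{k+2})\mid\langle\zeta,\zeta\rangle=0,\ \langle\zeta,\bar\zeta\rangle<0\}.$$
Let $\Sigma$ be a Riemann surface with a conformal metric $g_\Sigma$, and let $\tau:\Sigma\to\mathcal D_k$ be holomorphic and non-constant. Choose a local lift $\zeta$ of $\tau$ with $\langle\zeta,\bar\zeta\rangle=-6$. For $z\in\Sigma$, let $\Pi_z$ be the negative plane spanned by $\re\zeta(z)$ and $\im\zeta(z)$. On $N_\tau=\Sigma\times\R^{k,2}$, with points $(z,x)$, put $u=\langle\zeta,dx\rangle$ and
\begin{equation}\label{period}
g=g_\Sigma+\langle\cdot,\cdot\rangle|_{\Pi_z^\perp}-3\langle\cdot,\cdot\rangle|_{\Pi_z},\qquad\ph=\tfrac i2\,u\bar u+\tfrac12\,\omega_\Sigma.
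\end{equation}
These tensors do not depend on the lift. The last term of $g$ is $|u|^2$.

\begin{prop}\label{prop-period}
The form \eqref{period} is Killing. Conversely, assume \eqref{main} with $r=\frac12$ and $P\ne0$ on a dense set. Then $M$ is locally a Riemannian product $B\times N_\tau$, with $\ph$ lifted from $N_\tau$. The factors can be chosen so that every function which is constant along $H$ is a function on $B$.
\end{prop}
\begin{proof}
For $r=\frac12$, the equations \eqref{main} are
\begin{equation}\label{half}D\theta=-\re(P\,v\bar u),\qquad Du=3wv,\qquad Dv=0.\end{equation}
On $N_\tau$, let $v$ be a $(1,0)$-form with $g_\Sigma=|v|^2$, so that $Dv=0$. As $\tau$ is holomorphic, $d\zeta=i\chi_1\zeta-3Pv$ with $\chi_1$ real and $P\in\Pi^\perp\otimes\C$. Hence $Du=3wv$. The $\Pi^\perp$-component of $dx$ is $\theta=dx+\frac13\re(\zeta\bar u)$. Projecting $d\theta$ to $\Pi^\perp$ gives the first equation. So $\ph$ is Killing.

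Conversely, assume \eqref{half} and consider the pseudo-Riemannian metric
$$\hat g=|\theta|^2-\tfrac13|u|^2+|v|^2.$$
The connection
\begin{equation}\label{hat}\begin{gathered}
\hat\nabla\theta^j=\textstyle\sum_k\chi_{jk}\otimes\theta^k-\re(P_jv\otimes\bar u),\\
\hat\nabla u=i\chi_1\otimes u-3v\otimes w,\qquad\hat\nabla v=i\chi_2\otimes v
\end{gathered}\end{equation}
preserves $\hat g$ and is torsion-free by \eqref{half}. The distribution $\{v=0\}$ is parallel and non-degenerate. By the local de Rham--Wu theorem \cite{W}, $(M,\hat g)=\Sigma\times E$, with $g_\Sigma=|v|^2$ and $E$ a ball with a metric of index $2$. By \eqref{hat}, for each $z\in\Sigma$ the distribution $\{\theta=v=0\}$ is a parallel field $\Pi_z$ of negative planes on $E$. Its derivative in $z$ is given by $P$.

We claim that $\Pi_z$ is flat. Since $E$ splits locally along $\Pi_z\oplus\Pi_z^\perp$, we would otherwise have, on an open subset of $E$, a curvature endomorphism with image $\Pi_z$ and kernel $\Pi_z^\perp$. It preserves each $\Pi_{z'}$, and $\Pi_{z'}\cap\Pi_z^\perp=0$ because $\Pi_z^\perp$ is positive. So $\Pi_{z'}=\Pi_z$ for all $z'$, and $P$ vanishes on an open set. This is excluded.

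Each $\Pi_z$ is therefore spanned by parallel vector fields of $E$. All these fields together span a space which contains a maximal negative subspace, and so is non-degenerate, of signature $(k,2)$ with $k\geq1$. Hence locally $E=\R^{k,2}\times B$, where $B$ is Riemannian and the planes $\Pi_z$ are constant along $E$ and span $\R^{k,2}$. After a rotation, $u=\langle\zeta(z),dx\rangle$ with $\zeta$ isotropic and $\langle\zeta,\bar\zeta\rangle=-6$. By \eqref{hat}, $d\zeta$ is a multiple of $v$ modulo $\zeta$, so $\tau=[\zeta]$ is holomorphic. We obtain \eqref{period}.

Finally $H=T\Sigma\oplus\Pi_z$. A function which is constant along $H$ does not depend on $z$. It is then constant along all the planes $\Pi_z$, hence along $\R^{k,2}$.
\end{proof}

We can now state the local classification.

\begin{thm}\label{thm-local}
Let $\ph$ be a non-zero Killing $2$-form of rank at most $4$ on a connected Riemannian manifold $(M,g)$ of any dimension. Near a generic point, either $(g,\ph)$ is of the form \eqref{double}, or
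$$M=B\times_fN,\qquad\ph=f^3\ph_N.$$
Here $B$ is a Riemannian manifold, possibly a point, $f$ is a positive function on $B$, and, up to multiplying $g_N$ and $\ph_N$ by constants, $(N,\ph_N)$ is an open subset of one of the following:
\begin{enumerate}
\item a surface with its area form;
\item a $4$-manifold with a non-degenerate Killing $2$-form, which is parallel, of Calabi type or ambitoric, as in {\rm \cite[Proposition 3.3, Theorems 4.1 and 5.1]{GM}};
\item a $5$-manifold of constant curvature with any Killing $2$-form;
\item a Sasaki--Einstein $5$-manifold with a canonical form;
\item a twistor space $Z(Y)$ with its tautological form;
\item a homogeneous space $N_r^5$ or $N_r^6$, with $r\in(-1,1)\setminus\{0,\frac12\}$;
\item a manifold $N_\tau$, with the form \eqref{period}.
\end{enumerate}
Conversely, all these data define Killing $2$-forms of rank at most $4$.
\end{thm}
\begin{proof}
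Near a generic point the rank is constant, and rank $2$ gives (1) by Proposition \ref{prop-two}. In rank $4$, we may assume that each of $(P,Q)$, $\delta$ and $d(\lambda/\mu)$ vanishes either identically or nowhere. If $(P,Q)=0$, Proposition \ref{prop-int} gives \eqref{double} or (2). If $(P,Q)\ne0$ and $d(\lambda/\mu)\neq0$, Proposition \ref{prop-cc} gives (3).

In the remaining case, Lemma \ref{lemma-DP} and Propositions \ref{prop-hom}--\ref{prop-period} show that $\lambda^{-2}g$ is a product $B\times N$, with $N$ as in (4)--(7). The function $\lambda$ is constant along $H$. It is thus a function on $B$, because $TN=H+[H,H]$ in cases (4)--(6), and by Proposition \ref{prop-period} in case (7). So $g$ is a warped product with $f=|\lambda|$.

The converse follows from the same propositions and Lemma \ref{lemma-conf}. In \eqref{double}, each of the two summands of $\ph$ is Killing by that lemma.
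\end{proof}

\section{Dimension $5$}\label{sfive}

From now on $\dim M=5$, so that Theorem \ref{thm-local} applies to every Killing $2$-form. Put
$$\xi=\tfrac12*(\ph\wedge\ph).$$
This $1$-form is defined up to sign. It vanishes where $\ph$ is decomposable, and elsewhere it equals $\pm\lambda\mu\,\theta$. By \eqref{Dtheta}, the $3$-form $\xi\wedge d\xi$ is non-zero exactly where $\xi\ne0$ and $(P,Q)\neq0$.

For a tensor field $\Xi$, let $M(\Xi)$ be the open set of points at which $\Xi$ does not vanish to infinite order. The set $\{\Xi\ne0\}$ is dense in $M(\Xi)$. If $M(\Xi)$ is neither empty nor equal to $M$, there is an embedded geodesic $\gamma:[0,1]\to M$ with $\gamma([0,1))\subset M(\Xi)$ and $\gamma(1)\notin M(\Xi)$. We call it an {\it exit geodesic}.

\begin{thm}\label{thm-five}
Suppose that $\xi\wedge d\xi$ is not identically zero on the connected $5$-manifold $M$. Then either $g$ has constant curvature on all of $M$, or the eigenvalues of $\ph$ are constant and, after rescaling, one and the same of the following holds near every point of $M$:
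\begin{enumerate}
\item $g$ is Sasaki--Einstein and $\ph$ is a canonical form;
\item $(M,g,\ph)$ is isomorphic to an open subset of $N^5_r$;
\item $(M,g,\ph)$ is isomorphic to an open subset of some $N_\tau$ with $k=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $O=\{\xi\wedge d\xi\ne0\}$ and $\Xi=(\xi\wedge d\xi)\otimes(d|\ph|^2,d|\xi|^2)$. Near a generic point of $O$, we are in case (3), (4), (6) or (7) of Theorem \ref{thm-local}, with $B$ a point. In the last three cases the eigenvalues are constant. So the curvature is locally constant on $M(\Xi)$.

Suppose that $\Xi\not\equiv0$ and that $\gamma$ is an exit geodesic. Along $\gamma$, the curvature is that of a simply connected space form $\tilde M$, and all its covariant derivatives vanish. The germ of $\ph$ at $\gamma(0)$ extends to a real analytic Killing form $\tilde\ph$ on $\tilde M$. Let $\tilde\gamma$ be the geodesic of $\tilde M$ corresponding to $\gamma$. By \eqref{nablaT}, the pairs $(\ph,T)$ along $\gamma$ and $(\tilde\ph,\tilde T)$ along $\tilde\gamma$ solve the same differential equation in parallel frames, so they agree. By \eqref{nablaT} again, all their covariant derivatives agree. Thus the non-zero analytic tensor $\tilde\Xi$ vanishes to infinite order at $\tilde\gamma(1)$, which is absurd. So $M(\Xi)=M$, and $g$ has constant curvature.

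Suppose now that $\Xi\equiv0$. The eigenvalues are then locally constant on $O$, and Section \ref{sconstant} attaches a number $r$ to each component of $O$. If $r\ne\frac12$ on some component, then $DP=0$ there, so $|\xi\wedge d\xi|$ is constant on it. This component is therefore closed, and equals $M$. Propositions \ref{prop-hom} and \ref{prop-minus} then apply near every point.

There remains the case where $r=\frac12$ on all of $O$. The eigenvalues are constant and non-zero on each component $M_0$ of $M(\xi\wedge d\xi)$. Let $x$ be in the closure of $M_0$. Near $x$ there is a smooth coframe \eqref{normal} with $\lambda>\mu>0$, and $Q=0$. The condition that $DP$ be a multiple of $v$ holds on $O$ by Lemma \ref{lemma-DP}. It also holds on the interior of the complement of $O$, where $P=0$, and hence everywhere near $x$.

In other words, $DP$ vanishes on the vectors $E_0,E_u,E_{\bar u},E_{\bar v}$ of the dual frame. Modulo terms of lower order, the Laplacian is a combination of $E_0^2$, $E_uE_{\bar u}$ and $E_vE_{\bar v}$. So the complex function $P$ satisfies $|\Delta P|\le C(|P|+|dP|)$ near $x$. By Aronszajn's theorem \cite{A}, a solution of such an inequality which vanishes to infinite order at $x$ vanishes near $x$. This is not the case for $P$, since $x$ is in the closure of $O$. Hence $x\in M_0$, and $M_0=M$. Now \eqref{half} holds everywhere, with $P\ne0$ on a dense set, and Proposition \ref{prop-period} applies near every point.
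\end{proof}

\section{Closed simply connected $5$-manifolds}\label{sclosed}

In this section $M$ is closed and simply connected. We write $M_k$ for the connected sum of $k\ge0$ copies of $S^2\times S^3$, with $M_0=S^5$. By Smale's theorem \cite{Sm}, a closed simply connected spin $5$-manifold is determined up to diffeomorphism by its second homology group. This group has the form $\Z^k\oplus A\oplus A$ with $A$ finite, and $A=0$ gives $M_k$. We use repeatedly that $M$ has no closed $1$-form without zeros.

\begin{thm}\label{thm-closed}
Let $(M,g)$ be a closed simply connected Riemannian $5$-manifold with a non-zero Killing $2$-form. Then $g$ is homothetic to a Sasaki--Einstein metric, or $M$ is diffeomorphic to some $M_k$.

Consequently, a closed simply connected $5$-manifold admits a metric with a non-zero Killing $2$-form if and only if it admits a Sasaki--Einstein metric. The form can then be chosen non-parallel.
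\end{thm}

The proof depends on the degenerations of $\ph$. Let $x$ be a zero of $\ph$, and let $X\in T_xM$ be a unit vector. By Lemma \ref{lemma-inv}, along the geodesic $\exp(tX)$ we have, in a parallel frame,
\begin{equation}\label{jacobi}F(t)=E(t)\,T_X,\end{equation}
where $E$ is the matrix solution of the Jacobi equation with $E(0)=0$ and $E'(0)={\rm Id}$. The non-zero $3$-form $T$ at $x$ is of one of two kinds. Either it is decomposable, and every $T_X$ has rank at most $2$. Or it equals $e^5\wedge(t_1e^{12}+t_2e^{34})$ with $t_1t_2\ne0$, and $T_X$ has rank $4$ for generic $X$. By \eqref{jacobi} and completeness, the first case occurs if and only if $\xi\equiv0$.

\begin{lemma}\label{lemma-dec}
If $\xi\equiv0$, then $M$ is diffeomorphic to some $M_k$.
\end{lemma}
\begin{proof}
By \eqref{jacobi}, near any zero $x$ the zero set $S$ of $\ph$ is $\exp_x(\ker T)$. So $S$ is a closed surface, possibly empty, and $M'=M\setminus S$ is simply connected. The metric $|\ph|^{-2}g$ is complete on $M'$, because $|\ph|$ is bounded by a multiple of the distance to $S$. By Proposition \ref{prop-two} and de Rham's theorem, $M'=B\times\Sigma$, with $B$ and $\Sigma$ simply connected. Moreover $|\ph|$ is a function on $B$, and $\omega_\Sigma=|\ph|^{-3}\ph$.

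If $S$ is empty, then $\Sigma$ is compact. Otherwise, consider a small meridian sphere of $S$ at $x$. As its radius tends to $0$, the integral of $\omega_\Sigma$ over it tends to $\pm4\pi/|T(x)|^2$. So $\omega_\Sigma$ is not exact. In both cases $\Sigma\simeq S^2$, and $H_2(M')=H_2(B)\oplus\Z[\Sigma]$.

The $g$-diameter of a slice $\{b\}\times\Sigma$ is at most a constant times $|\ph|(b)$. A slice passing near $x\in S$ therefore stays in a small ball around $x$, and $[\Sigma]$ is a multiple of the meridian class at $x$. Since $[\Sigma]$ is primitive, every meridian represents $\pm[\Sigma]$. Now $H_2(M)$ is the quotient of $H_2(M')$ by the meridians, so it is $H_2(B)$ or $H_2(B)\oplus\Z$. It is torsion-free, since $H_2(B)\simeq H^1_c(B)$.

Finally $M'$ is spin, as the orientable $3$-manifold $B$ is parallelizable. The map $H_2(M';\Z_2)\to H_2(M;\Z_2)$ is onto, so $M$ is spin too.
\end{proof}

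\begin{lemma}\label{lemma-zero}
If $\xi\not\equiv0$ and $\ph$ has a zero $x$, then $M$ is diffeomorphic to $S^5$.
\end{lemma}
\begin{proof}
For generic $X$, the endomorphism $T_X$ is invertible on $X^\perp$. By \eqref{jacobi}, the multiplicity of $\exp(tX)$ as a conjugate point is the nullity of the skew-symmetric endomorphism $F(t)$ of the $4$-dimensional space $X^\perp$. It is therefore even. The index of a non-degenerate geodesic segment is stable under perturbation, so all such segments issuing from $x$ have even index. By Morse theory \cite{Mi}, the loop space of $M$ has the homotopy type of a complex with cells of even dimension only. Hence $H_2(M)=\pi_2(M)=0$, and Smale's theorem applies.
\end{proof}

For the next two lemmas, assume that $\xi\not\equiv0$, that $\xi\wedge d\xi\equiv0$, and that $\ph$ has no zero. On $U=\{\xi\ne0\}$, let $e=\xi^\sharp/|\xi|$ and $\theta=e^\flat$. Near a generic point of $U$, Proposition \ref{prop-int} applies, with $B$ an interval. By continuity, the following hold on all of $U$:
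\begin{itemize}
\item $d\theta=0$, and $T_e$ commutes with $F$;
\item $\nabla e$ has two double eigenvalues $c_1,c_2$ on $H$, which are constant along the leaves of $H$.
\end{itemize}
Near a generic point, $c_1=e(\log|\lambda|)$ and $c_2=e(\log|\mu|)$. Let $U'\subset U$ be the open set where $c_1\ne c_2$. Near a generic point of $U'$, the pair $(g,\ph)$ has the form \eqref{double}. Finally, put
$$S=\{\xi=0,\ \ph\wedge T\neq0\}.$$

\begin{lemma}\label{lemma-S}
If $S$ is not empty, then $M$ is diffeomorphic to $S^5$ or $S^2\times S^3$.
\end{lemma}
\begin{proof}
At $x\in S$ the rank of $\ph$ is $2$. Near $x$ we have a smooth $F$-invariant splitting $TM=H_1\oplus W$, where $H_1$ is the plane belonging to the larger eigenvalue $\lambda$. Accordingly $\ph=\ph_1+\ph_0$, with $\ph_0\in\Lambda^2W^*$ and $\ph_0(x)=0$. The condition $\ph\wedge T\ne0$ means that $T|_W=t_0\,{\rm vol}_W$ with $t_0(x)\neq0$. At $x$ we have $\nabla_Y\ph_0=t_0\,Y\lrcorner{\rm vol}_W$ for $Y\in W$. So $\ph_0$ vanishes transversally, and $U$ is dense near $x$.

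On $U$, \eqref{T} gives $e(\mu)=\pm t_0$. Thus $|c_2|=|t_0/\mu|$ tends to infinity at $x$, while $c_1$ stays bounded. So \eqref{double} holds on a dense subset of a neighbourhood of $x$. By continuity, $\ph_1$ is Killing near $x$, and $X\lrcorner d\ph_0=0$ for $X\in H_1$. By Proposition \ref{prop-two}, a neighbourhood of $x$ is a warped product $B\times_\lambda\Sigma$, and $\ph_0$ is lifted from the $3$-manifold $B$.

Near $x$, the set $S$ is therefore a slice $\{b\}\times\Sigma$. Its normal bundle $W$ is flat, and $|\ph\wedge T|$ is constant along it. Hence each component $S_0$ of $S$ is closed in $M$. It is a compact surface, oriented by $\ph$, with flat normal bundle.

Let $\gamma$ be a geodesic normal to $S_0$, with $\gamma'(0)=Y\in W$. By Lemma \ref{lemma-inv}, $FZ$ is a Jacobi field for each parallel field $Z\perp\gamma'$. If $Z(0)\in H_1$, its initial value and derivative are $FZ$ and $Y(\log\lambda)FZ$. If $Z(0)\in W\cap Y^\perp$, they are $0$ and $T_YZ$, a non-zero vector of $W\cap Y^\perp$. These fields thus span the Jacobi fields orthogonal to $\gamma$ which come from variations through geodesics normal to $S_0$. As $F$ is skew-symmetric, all focal points of $S_0$ have even multiplicity.

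By Morse theory, the space of paths from $S_0$ to a generic point has the homotopy type of a complex with cells of even dimension only. This space is the homotopy fibre of the inclusion $S_0\subset M$, so $\pi_2(S_0)\to\pi_2(M)$ is onto. Thus $H_2(M)$ is cyclic, generated by a sphere mapped into $S_0$. On this sphere $w_2(M)$ vanishes, since $S_0$ is an oriented surface with flat normal bundle. So $M$ is spin, and Smale's theorem leaves only $H_2(M)=0$ or $\Z$.
\end{proof}

\begin{lemma}\label{lemma-nonempty}
The set $S$ is not empty.
\end{lemma}
\begin{proof}
Suppose that $S$ is empty.

{\it Step 1: the flow of $e$ is complete on $U$.} Its orbits are geodesics $\gamma$ with $F\gamma'=0$. On $\gamma'^\perp$, $F(t)$ solves the Jacobi equation and is initially invertible, so $F$ and $F'=T_{\gamma'}$ never have a common kernel there. At a first zero of $\xi$ on $\gamma$, the space $\ker F\cap\gamma'^\perp$ would be a plane. Since $F'$ commutes with $F$, it would preserve this plane, and it would be injective on it. Then $T$ would not vanish on $\ker F$, and the point would lie in $S$.

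{\it Step 2: $U'$ is empty.} Otherwise, let $L$ be a leaf of $H$ meeting $U'$. Then $L\subset U'$, and $|\xi|$ is constant on $L$ by \eqref{double}. So $L$ lies in a compact subset of $U$, and is complete. The flow of $e$ permutes the leaves and defines a local diffeomorphism $L\times\R\to U$. The pulled back metric is $dt^2+g_t$. It is complete, since $c_1,c_2$ depend only on $t$. So this map is a covering of $M$, and $U=M$. But then $\theta$ is a closed $1$-form without zeros.

{\it Step 3: the line field $\R e$ extends to $M(\xi)$.} By Step 2, near a generic point of $U$ we have $M=I\times_fN$ and $\ph=f^3\ph_N$, with $I$ an interval. On the whole of $M$, define a connection by
$$\tilde\nabla_YX=\nabla_YX-X(\log|\ph|)\,Y.$$
The local vector fields $fe$ are $\tilde\nabla$-parallel. So the line field $\R e$ is $\tilde\nabla$-parallel and flat on $U$.

At a point of $M(\xi)$, choose coordinates such that $\xi$ vanishes to finite order $j$ along the first coordinate line, with parameter $t$. Trivialize $TM$ by $\tilde\nabla$-parallel transport along the $t$-lines. Then $\partial_t^j\xi^\sharp\neq0$ near the point. On each $t$-line, the zeros of $\xi^\sharp$ are isolated and of finite order, and its direction is constant between them. So $\xi^\sharp$ stays in one fixed line, spanned by $\partial_t^j\xi^\sharp$. This gives a smooth extension of $\R e$ to $M(\xi)$, parallel and flat by density.

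A local parallel section $X\ne0$ of this line field satisfies $\nabla X=X(\log|\ph|)\,{\rm Id}$, so $X^\flat$ is closed. If $M(\xi)=M$, then $X$ exists globally, which is impossible.

{\it Step 4: $M(\xi)=M$.} Let $\gamma$ be an exit geodesic. Choose $X$ as above on a simply connected neighbourhood of $\gamma([0,1))$ in $M(\xi)$. Being $\tilde\nabla$-parallel, $X$ has a non-zero limit at $\gamma(1)$. Put
$$s=\xi(X)/|X|^3,\qquad K=|X|\,F(\grad s).$$
On a piece $I\times_fN$, normalized so that $X=\pm fe$, the function $s$ is the Pfaffian of $\ph_N$ up to sign, and $K=F_N(\grad_Ns)$. For any Killing $2$-form on a $4$-manifold, this vector field is Killing: up to a constant factor it is the field $K_2$ of \cite[Remark 3.1 and Proposition 3.3]{GM}. So $K$ is Killing on $I\times_fN$, and by density on the whole neighbourhood.

Now $K$ and $\nabla K$ depend linearly on the $2$-jet of $\xi$, with coefficients which are bounded along $\gamma$. So they tend to $0$ at $\gamma(1)$. For a Killing field, the pair $(K,\nabla K)$ solves a linear differential equation along $\gamma$, whose coefficients are continuous on $[0,1]$. Hence $K=0$. As $ds(X)=0$ and $F$ is invertible on $H$, the function $s$ is a constant, which is non-zero. Then $|\xi|=|s|\,|X|^2$ does not tend to $0$ at $\gamma(1)$, which is a contradiction.

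Steps 3 and 4 are incompatible, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closed}]
If $\xi\wedge d\xi\equiv0$, Lemmas \ref{lemma-dec}--\ref{lemma-nonempty} show that $M$ is some $M_k$. Otherwise we apply Theorem \ref{thm-five}. Constant curvature gives the round sphere. Case (1) gives a Sasaki--Einstein metric, whose Reeb field spans $\ker F$ and is global since $M$ is simply connected.

In case (2), $M$ is analytic, complete and simply connected, so it is the universal cover of $N_r^5$. This is compact only for $r<0$, when $N_r^5={\rm SO}(4)/{\rm SO}(2)\simeq S^2\times S^3$.

In case (3), the metric $\hat g$ of Proposition \ref{prop-period} is globally defined, and its connection is flat on the parallel subbundle $\{v=0\}$. A non-zero parallel section would be $\hat g$-dual to a closed $1$-form without zeros. So this case does not occur.

For the second assertion, every $M_k$ admits a Sasaki--Einstein metric, cf. \cite{K} and \cite[Chapter 11]{BG}. Conversely, a simply connected Sasaki--Einstein $5$-manifold carries its canonical forms, which are Killing and not parallel.
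\end{proof}

\section{Example: torus bundles over Riemann surfaces}\label{sexample}

The manifolds $N_\tau$ have compact quotients. On $\R^{1,2}$ take the form $3x_0^2-x_1^2-x_2^2$, which does not represent $0$ over $\mathbb Q$. Let $\Gamma$ be a torsion-free subgroup of finite index in its integral orthogonal group, contained in the identity component. Then $\Gamma$ acts freely and cocompactly on a component $\Sigma$ of $\mathcal D_1$, which is a hyperbolic plane.

Let $\tau$ be the inclusion, and let $g_\Sigma$ be the lift of {\it any} conformal metric on $\Sigma/\Gamma$. The tensors \eqref{period} are invariant under $\Gamma\ltimes\Z^3$. They descend to a closed aspherical $5$-manifold, which is a bundle of flat $3$-tori over $\Sigma/\Gamma$. We obtain a family of metrics, depending on an arbitrary function on $\Sigma/\Gamma$, which carry a Killing $2$-form with eigenvalues $0,\pm i,\pm\frac i2$. This form is not parallel, since $\ker\ph$ is the orthogonal complement of a contact distribution.

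These manifolds have infinite fundamental group, so by Myers' theorem they admit no Sasaki--Einstein metric. Simple connectivity therefore cannot be omitted from Theorem \ref{thm-closed}, even when $\xi\wedge d\xi$ has no zero.

\begin{thebibliography}{99}
\bibitem{A} N. Aronszajn, {\it A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{BDS} M. L. Barberis, I. G. Dotti, O. Santill\'an, {\it The Killing--Yano equation on Lie groups}, Class. Quantum Grav. 29 (2012), 065004.
\bibitem{BG} C. P. Boyer, K. Galicki, {\it Sasakian Geometry}, Oxford University Press, 2008.
\bibitem{CD} B. Cappelletti-Montano, G. Dileo, {\it Nearly Sasakian geometry and $SU(2)$-structures}, arXiv:1410.0942.
\bibitem{DDY} A. De Nicola, G. Dileo, I. Yudin, {\it On nearly Sasakian and nearly cosymplectic manifolds}, arXiv:1603.09209.
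\bibitem{D} K. Dixon, {\it Regular ambitoric $4$-manifolds: from Riemannian Kerr to a complete classification}, arXiv:1604.03156.
\bibitem{DH} I. G. Dotti, A. C. Herrera, {\it Killing--Yano $2$-forms on homogeneous spaces}.
\bibitem{GM} P. Gauduchon, A. Moroianu, {\it Killing $2$-forms in dimension $4$}, arXiv:1506.04292.
\bibitem{HOY} T. Houri, T. Oota, Y. Yasui, {\it Closed conformal Killing--Yano tensor and uniqueness of generalized Kerr--NUT--de Sitter spacetime}, arXiv:0805.3877.
\bibitem{HY} T. Houri, K. Yamamoto, {\it Killing--Yano symmetry of Kaluza--Klein black holes in five dimensions}, arXiv:1212.2163.
\bibitem{K} J. Koll\'ar, {\it Einstein metrics on connected sums of $S^2\times S^3$}, J. Differential Geom. 75 (2007), 259--272.
\bibitem{KKK} P. Krtou\v s, D. Kubiz\v n\'ak, I. Kol\'a\v r, {\it Killing--Yano forms and Killing tensors on a warped space}, arXiv:1508.02642.
\bibitem{MT} L. Mason, A. Taghavi-Chabert, {\it Killing--Yano tensors and multi-Hermitian structures}, arXiv:0805.3756.
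\bibitem{Mi} J. Milnor, {\it Morse Theory}, Princeton University Press, 1963.
\bibitem{S} U. Semmelmann, {\it Conformal Killing forms on Riemannian manifolds}, Math. Z. 245 (2003), 503--527.
\bibitem{Sm} S. Smale, {\it On the structure of $5$-manifolds}, Ann. of Math. 75 (1962), 38--46.
\bibitem{TK} S. Tachibana, T. Kashiwada, {\it On the integrability of Killing--Yano's equation}, J. Math. Soc. Japan 21 (1969), 259--265.
\bibitem{W} H. Wu, {\it On the de Rham decomposition theorem}, Illinois J. Math. 8 (1964), 291--311.
\end{thebibliography}

\end{document}
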